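\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\DT}{{\rm DT}}
\newcommand{\eps}{\varepsilon}

\title[]{Optimal moment bounds on random Delaunay triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Delaunay triangulation of a stationary simple point process on $\bbR^d$ whose local counts have a finite moment of order $\gamma$ and whose void probabilities decay as $\ell^{-\alpha}$. For all $d\ge1$, $p\ge 1$ and $\zeta\ge0$ we determine exactly the pairs $(\alpha,\gamma)$ which force $\sum_{x\sim0}|x|^\zeta$ to be in $L^p$ w.r.t.\ the Palm distribution. For $d\ge3$ and $p=1$ the condition is $(\alpha+1)(1-2/\gamma)>d-2+\zeta$. We also find the critical exponent under positive association. This improves the moment bounds of Faggionato and Tagliaferri. The proof rests on a deterministic bound on the number of long Delaunay edges between two separated sets. As a byproduct, for $d\ge4$ the maximal number of Delaunay edges of a set with spread $\Delta$ is of order $\Delta^{2d-3}$, which disproves a conjecture of Erickson.
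\end{abstract}

\maketitle

\section{Introduction}

Homogenization results for random walks, resistor networks and exclusion processes on a random graph require the integrability of weighted degrees w.r.t.\ the Palm distribution (cf.~\cite{F1,F2,F3}). For the Delaunay triangulation of a point process, the basic quantity is $S_\zeta:=\sum_{x:x\sim0}|x|^\zeta$, where the sum runs over the neighbors of the origin. In particular, $S_0$ is the degree of the origin.

Estimates of this kind were obtained in \cite{Zu} for the Poisson point process and in \cite[Section~11]{Ro} under strong assumptions. The most general criteria known to us are due to Faggionato and Tagliaferri \cite[Theorems~4.8 and 4.13]{FT}. Suppose that the number of points in a unit box has a finite moment of order $\gamma$, and that a box of side $\ell$ is empty with probability $O(\ell^{-\alpha})$. They prove that
\begin{equation}\label{old}
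\alpha\Big(1-\frac2\gamma\Big)>d+\zeta\ \Rightarrow\ S_\zeta\in L^1\,,\qquad
\alpha\Big(1-\frac{p+1}\gamma\Big)>dp\ \Rightarrow\ S_0\in L^p\,.
\end{equation}

Our aim is to replace \eqref{old} by the necessary and sufficient condition on the exponents. For $d\ge3$ we show that the above two assumptions imply $S_\zeta\in L^p$ if and only if
\[
(\alpha+1)\Big(1-\frac{p+1}\gamma\Big)>p(d-2+\zeta)+\Big(p-2+\frac2\gamma\Big)_+\,.
\]
We settle dimensions $1$ and $2$ as well, and we identify the critical value of $\alpha$ for positively associated processes.

In \cite{FT} the number of neighbors within distance $L$ is bounded by the total number of points within distance $L$, which is typically of order $L^d$. We count instead all the edges of length about $L$ in a box of side $L$ at once. The main difficulty is then geometric. For separated configurations a single vertex can have $L^{d-1}$ such edges, yet we prove that two sets $A,B$ are joined by at most $CL^{d-2+\eps}\sqrt{|A||B|}$ of them. The closest earlier results are those of Erickson \cite{E1,E2} for $d=3$. We borrow from these papers a packing bound and the use of M\"obius maps to eliminate very large empty balls. Our estimates and examples also answer two questions raised there.

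\smallskip\noindent
{\bf Outline of the paper}. Section~\ref{sec_model} fixes the setting. The moment bounds are stated in Section~\ref{sec_res1} and the geometric results in Section~\ref{sec_res2}. Sections~\ref{sec_tech}--\ref{sec_common} prove the bound on long edges, and Section~\ref{sec_finite} derives the moment bounds from it. Section~\ref{sec_ex} contains the examples showing optimality.

\section{Model}\label{sec_model}

\subsection{Basic notation}
We write $e_1,\dots,e_d$ for the canonical basis, $B_r(x)$ for the closed Euclidean ball, $\Lambda_r:=[-r,r]^d$, and $|A|$ for the cardinality of a finite set $A$. A set is \emph{$\lambda$--separated} if its distinct points are at distance at least $\lambda$. The positive constants $c,C$ may change from line to line. They may depend on $d$, on the fixed exponents and on the law of the process, but never on the scale or on the configuration.

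\subsection{Delaunay triangulations}
Let $\xi\subset\bbR^d$ be locally finite and set $\xi(U):=|\xi\cap U|$. As in \cite{FT}, $\DT(\xi)$ is the graph on $\xi$ in which $x\sim y$ if the Voronoi cells of $x$ and $y$ have a common $(d-1)$--dimensional face. Equivalently, there is a closed ball $U$ with $x,y\in\partial U$ and $U\cap\xi=\{x,y\}$: its center is a generic point of the common face. We call $U$ a \emph{witness} of the edge. Note that an edge survives when points other than its endpoints are deleted.

\subsection{Assumptions and Palm distribution}
Throughout, $\bbP$ is the law of a stationary simple point process $\xi$ with intensity $m\in(0,\infty)$. The Palm expectation $\bbE_0$ satisfies, for measurable $F\ge0$ and $L>0$,
\begin{equation}\label{campbell}
\bbE_0[F]=\frac1{m(2L)^d}\,\bbE\Big[\sum_{x\in\xi\cap\Lambda_L}F(\xi-x)\Big]\,.
\end{equation}
We set $\rho_\gamma:=\bbE[\xi([0,1]^d)^\gamma]$. By $\rho_\infty<\infty$ we mean that $\xi([0,1]^d)$ is a bounded random variable. \emph{Condition $C(\alpha)$} means that $\bbP(\xi(\Lambda_\ell)=0)\le C\ell^{-\alpha}$ for all $\ell\ge1$.

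The law $\bbP$ has \emph{finite range of dependence} if the restrictions of $\xi$ to sets whose distance exceeds some fixed constant are independent. It has \emph{positive association} if square integrable increasing functions of $(\xi(U_i))_{i\le j}$ and of $(\xi(U_i))_{j<i\le n}$ have non-negative covariance, for all pairwise disjoint bounded Borel sets $U_1,\dots,U_n$.

\section{Main results: optimal moment bounds w.r.t.\ $\bbP_0$}\label{sec_res1}

We fix $p\in[1,\infty)$ and $\zeta\ge0$, and we define
\[
(q,\chi_\gamma):=\begin{cases}
\big(p+1,\ p(d-2)+(p-2+2/\gamma)_+\big)&\text{if } d\ge3\,,\\
(p,\ p-1)&\text{if } d=2\,,\\
(0,\ 0)&\text{if } d=1\,.
\end{cases}
\]

\begin{Theorem}\label{teo1}
Let $d\geq 1$, $\alpha>0$ and $\gamma\in(1,\infty]$. Consider the inequality
\begin{equation}\label{sharp}
(\alpha+1)\Big(1-\frac q\gamma\Big)>\chi_\gamma+p\zeta\,.
\end{equation}
\begin{itemize}
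\item[(i)] If \eqref{sharp} holds, then $\rho_\gamma<\infty$ and Condition $C(\alpha)$ imply $\bbE_0[S_\zeta^p]<\infty$.
\item[(ii)] If \eqref{sharp} fails, there is a stationary ergodic simple point process satisfying $\rho_\gamma<\infty$ and Condition $C(\alpha)$, for which $\bbE_0[S_\zeta^p]=\infty$.
\end{itemize}
\end{Theorem}

For example, if $d=3$ and all moments are finite, then any $\alpha>0$ gives a finite mean degree, whereas \eqref{old} needs $\alpha>3$.

With information on correlations one can reach $\gamma=q$.

\begin{Theorem}\label{teo2}
Let $d\ge2$.
\begin{itemize}
\item[(i)] Suppose that $\rho_q<\infty$. Then $\bbE_0[S_\zeta^p]<\infty$ if $\bbP$ has finite range of dependence, or if $\bbP$ has positive association and Condition $C(\alpha)$ holds for some $\alpha>\chi_q+p\zeta$.
\item[(ii)] If $0<\alpha<\chi_q+p\zeta$, there is a stationary simple point process with positive association satisfying $\rho_q<\infty$ and Condition $C(\alpha)$, for which $\bbE_0[S_\zeta^p]=\infty$.
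\end{itemize}
\end{Theorem}

Under positive association, \cite{FT} requires $\rho_{p+1}<\infty$, together with $\alpha>d+\zeta$ when $p=1$ and $\alpha>dp$ when $\zeta=0$. Here the first threshold becomes $d-2+\zeta$, and for $d\ge3$ the second becomes $p(d-2)+p(p-1)/(p+1)$. In Theorem~\ref{teo2}, unlike in Theorem~\ref{teo1}, we do not decide the case of equality.

\begin{Corollary}
Consider a conductance field $c_{x,y}$ satisfying Assumptions (A1)--(A3) of \cite{FT}, and let ${\rm E}_0$ be the associated Palm expectation. Suppose that the hypotheses of Theorem~\ref{teo1}--(i) or of Theorem~\ref{teo2}--(i) hold.
\begin{itemize}
\item[(a)] If $p=1$ and a.s.\ ${\rm E}_0[c_{0,x}|\xi]\le C(1+|x|)^{\zeta-2}$ for all $x\sim0$, then $\lambda_j:=\sum_{x\sim0}c_{0,x}|x|^j$ is in $L^1$ for $j=0,2$.
\item[(b)] If a.s.\ ${\rm E}_0[c_{0,x}^p|\xi]\le C$ for all $x\sim0$, then $\sum_{x\sim0}c_{0,x}\in L^p$. The same holds with $1/c_{0,x}$ in place of $c_{0,x}$.
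\end{itemize}
\end{Corollary}
\begin{proof}
Condition on $\xi$. In (a) we get the bound $C(S_0+S_\zeta)$. In (b), by Minkowski's inequality, the conditional $p$--th moment is at most $CS_0^p$. It remains to note that the hypotheses for $\zeta$ imply those for $\zeta=0$.
\end{proof}

\section{Main results: long Delaunay edges}\label{sec_res2}

\begin{Theorem}\label{teo_geo}
Let $d\ge3$, $L\ge1$ and $\eps>0$. Let $A,B\subset\bbR^d$ be finite sets, each of them $1$--separated. Let $E$ be the set of pairs $(a,b)\in A\times B$ which are adjacent in $\DT(A\cup B)$ and satisfy $L\le|a-b|<2L$. Then
\begin{align}
|E|&\le C(d)\,L^{d-2}\,(|A|+|B|)\,,\label{geo1}\\
|E|&\le C(d,\eps)\,L^{d-2+\eps}\sqrt{|A|\,|B|}\,.\label{geo2}
\end{align}
\end{Theorem}

The \emph{spread} of a finite set is the ratio between its largest and its smallest interpoint distance.

\begin{Corollary}\label{cor_spread}
Let $d\ge3$. A set of $N$ points in $\bbR^d$ with spread $\Delta$ has at most $CN\Delta^{d-2}$ Delaunay edges. If $d\ge4$, it has at most $C\Delta^{2d-3}$ Delaunay edges. Both bounds are attained up to constants, for arbitrarily large $\Delta$ and $N$ of order $\Delta^{d-1}$.
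\end{Corollary}

For $d=3$, Erickson conjectured in \cite{E1} that the worst case is of order $\min\{\Delta^3,N\Delta,N^2\}$, and he proved the bound $O(\Delta^3)$ in \cite{E2}. The corollary supplies the remaining bound $O(N\Delta)$. For $d\ge4$ it disproves the bound $O(\Delta^d)$ conjectured in \cite{E2}. For $d\ge5$ it also rules out the bound $O(\Delta^{d+1})$, which is mentioned in \cite{E2} and proved in \cite{E1} for $d=3$. The corollary is proved in Section~\ref{sec_blocks}.

\section{Normal position: technical lemmas}\label{sec_tech}

We start with a version of the ``Swiss cheese'' bound of \cite{E1}.

\begin{Lemma}\label{cheese}
Let $P\subset\bbR^j$ be $\lambda$--separated and contained in a ball of radius $R\ge\lambda$. Suppose that each point of $P$ lies on the boundary of an open ball of radius at least $\theta R$ which is disjoint from $P$. Then $|P|\le C(j,\theta)(R/\lambda)^{j-1}$.
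\end{Lemma}
\begin{proof}
Let $\nu_x$ be the inner unit normal at $x$ of its ball. Split $P$ into $C$ parts of diameter at most $\theta R/2$, in each of which all $\nu_x$ are within $1/4$ of one unit vector $\nu$. For $x,y$ in the same part we have $\nu_x\cdot(y-x)\le|y-x|^2/(2\theta R)\le|y-x|/4$. By symmetry, $|\nu\cdot(y-x)|\le|y-x|/2$. Hence the part projects injectively onto a $\lambda/2$--separated subset of $\nu^\perp$.
\end{proof}

Until the end of Section~\ref{sec_common} we take $d\ge3$, we set $k:=d-2$, and $\eta>0$ is a sufficiently small constant depending only on $d$. In expressions of the form $C\eta$ the constant does not depend on $\eta$.

\begin{Definition}[Normal position]
Let $\delta\in\{1/2,1/4,\dots\}$. A triple $(A,B,E)$ with $E\subset A\times B$ is in \emph{normal position} if:
\begin{itemize}
\item $A\subset B_\eta(-e_d)$ and $B\subset B_\eta(e_d)$ are $\delta$--separated, and each of their points belongs to a pair in $E$;
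\item each $(a,b)\in E$ is an edge of $\DT(A\cup B)$, with a chosen witness whose center $w_{ab}$ lies in $B_\eta(0)$.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{normal}
It suffices to prove \eqref{geo1} and \eqref{geo2} for triples in normal position, with $1/\delta$ in place of $L$.
\end{Lemma}
\begin{proof}
Rescale by $1/L$. For each $(a,b)\in E$ choose a witness, with inner unit normal $\nu$ at $a$. Partition $\bbR^d$ into cubes of side $\eta'$ and the unit sphere into finitely many pieces of diameter at most $\eta'$. Group the edges according to the cube of $a$, the cube of $b$ and the piece of $\nu$. If $A_i,B_i$ are the sets of endpoints of the $i$--th group, then $\sum_i|A_i|\le C|A|$ and $\sum_i|B_i|\le C|B|$. By the Cauchy--Schwarz inequality it is enough to treat one group, after deleting all other points.

Fix a triple $(a_0,b_0,\nu_0)$ of the group. Let $I$ be the inversion in the sphere through $a_0$ centered at $b_0$, and let $O$ be a rotation about $a_0$. The M\"obius map $I\circ O\circ I$ fixes $a_0$ and $b_0$. We choose $O$ so that the differential of this map at $a_0$ sends $\nu_0$ to the direction of $b_0-a_0$, and we then apply a similarity sending $a_0,b_0$ to $-e_d,e_d$. Up to translations, the resulting maps form a compact family. Hence, on neighborhoods of $a_0$ and $b_0$ of fixed size, they are uniformly bi-Lipschitz with uniformly bounded second derivatives.

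For $\eta'$ small, the image $(a,b,\nu)$ of any triple of the group is therefore as close as we wish to $(-e_d,e_d,e_d)$. The image of its witness is a ball, a half-space or the exterior of a ball. Since $\nu\cdot(b-a)>0$, it is the ball with center $a+\nu|b-a|^2/(2\nu\cdot(b-a))$, and this center is close to $0$. The images are thus in normal position with $\delta\ge c/L$.
\end{proof}

From now on $(A,B,E)$ is in normal position, and $V_x$ is the Voronoi cell of $x$ in $A\cup B$. By the definition of the cells,
\begin{equation}\label{mono}
(w-w')\cdot(x-x')\ge0\qquad\text{for } w\in V_x\,,\ w'\in V_{x'}\,.
\end{equation}
Moreover, if $x,x'$ are both in $A$ or both in $B$, and $w,w'$ are two of the centers $w_{ab}$, then
\begin{equation}\label{flat}
|(x-x')\cdot e_d|\le3\eta|x-x'|\,,\qquad |(w-w')\cdot e_d|\le\eta|w-w'|\,.
\end{equation}
For the first bound, use $2(x'-x)\cdot(w-x)\le|x'-x|^2$ with $w$ the center of an edge at $x$, and then exchange $x,x'$. For the second, apply \eqref{mono} to the pairs $(a,b')$ and $(b,a')$, where $w=w_{ab}$ and $w'=w_{a'b'}$. In particular, $|B|\le C\delta^{-k-1}$.

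Fix a finite $\eta$--net $\cD$ of the unit sphere of $e_d^\perp$. For $n\in\cD$ let $\pi_n$ be the orthogonal projection onto $\{n,e_d\}^\perp\simeq\bbR^k$.

\begin{Definition}[Sheet]
A set $Y\subset A$ is an \emph{$n$--sheet} if $|x-x'|^2\le\frac32|\pi_n(x-x')|^2$ for all $x,x'\in Y$.
\end{Definition}

A sheet has at most $C(R/\delta)^k$ points in a ball of radius $R\ge\delta$. For $x\in A\cup B$, let $r_x$ be the diameter of the set of centers of the edges of $E$ at $x$. Distinct edges have distinct centers, so $r_x=0$ only if $x$ belongs to a single edge. The next lemma is a discrete form of the fact that the singular points of a convex function lie on Lipschitz hypersurfaces (cf.~\cite{Za}).

\begin{Lemma}\label{sheets}
Let $Z$ be a ball of radius $2r>0$. The points $a\in A$ such that $r_a\ge r$ and $w_{ab}\in Z$ for some $b$ form a union of at most $C$ sheets.
\end{Lemma}
\begin{proof}
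Given such a point $a$, with center $w\in Z$, some other center at $a$ is at distance at least $r/2$ from $w$. By convexity and \eqref{flat}, $w+ru/2\in V_a$ for a unit vector $u$ within $3\eta$ of some $n\in\cD$. Split the points into $C$ groups, in each of which $n$ is constant and $w$ varies by at most $\eta r$. For $a,a'$ in one group, \eqref{mono} gives $(w+ru/2-w')\cdot(a-a')\ge0$, hence $n\cdot(a-a')\ge-5\eta|a-a'|$. Exchanging $a,a'$ and using \eqref{flat}, we see that the group is an $n$--sheet.
\end{proof}

For $b\in B$ we set
\[
N(b):=\{a\in A\,:\,(a,b)\in E\,,\ r_a\ge r_b\}\,.
\]
As the roles of $A$ and $B$ are symmetric, it is enough to bound $\sum_b|N(b)|$ instead of $|E|$. By Lemma~\ref{sheets}, $N(b)$ is a union of at most $C$ sheets (this is trivial if $r_b=0$). Hence $|N(b)|\le C\delta^{-k}$, \emph{which proves \eqref{geo1}}. By the Cauchy--Schwarz inequality, \eqref{geo2} will follow once we show that
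\begin{equation}\label{goal}
\sum_{b\in B}|N(b)|^2\le C\delta^{-2k-2\eps}|A|\,.
\end{equation}

\section{Good pairs}\label{sec_good}

We prove \eqref{goal} by counting pairs of points with a common neighbor. An arbitrary pair can have as many as $\delta^{-k-1}$ common neighbors, which is too many. In this section we show that $N(b)$ contains many pairs of a special kind. In the next one we show that such pairs have few common neighbors.

Fix an integer $J\ge1$, on which the constants may now depend, and set $K:=\lceil(2d/\delta)^{1/J}\rceil\geq 2$. Then $K^J\le C/\delta$, and any fixed power of $\log K$ or of $\log(1/\delta)$ is at most $CK$. For $(a,b)\in E$ let
\[
\phi_{ab}(x):=|x-w_{ab}|^2-|a-w_{ab}|^2\,.
\]
This function vanishes at $a,b$ and is positive on the rest of $A\cup B$.

\begin{Definition}[Good pair]
Let $n\in\cD$ and $\ell\in\{1,K^{-1},\dots,K^{1-J}\}$. An \emph{$(n,\ell)$--patch} is an $n$--sheet $Y$ such that $\ell/K\le|\pi_n(z-z')|\le\sqrt k\,\ell$ for all $z\ne z'$ in $Y$. An ordered pair $(a,y)$ of distinct points is \emph{$(n,\ell)$--good for $b$} if $a,y$ belong to an $(n,\ell)$--patch $Y\subset N(b)$ such that:
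\begin{itemize}
\item[(G1)] every open ball of $\bbR^k$ of radius $|\pi_n(y-a)|/4$ having $\pi_na$ on its boundary meets $\pi_nY$;
\item[(G2)] $\phi_{ab}(z)\le(d+2)\phi_{ab}(y)$ for all $z\in Y$.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{one_pair}
There is $C_1=C_1(d)$ such that every $(n,\ell)$--patch $Y\subset N(b)$ with $|Y|\ge C_1K^{k-1}\log K$ contains a pair which is $(n,\ell)$--good for $b$.
\end{Lemma}
\begin{proof}
Call $(a,y)\in Y^2$ \emph{exceptional} if $a=y$ or (G1) fails. Fix $y$. For each dyadic $R$, apply Lemma~\ref{cheese} in $\bbR^k$, with $\theta=1/8$, to the points $\pi_na$ such that $(a,y)$ is exceptional and $R/2<|\pi_n(y-a)|\le R$. It follows that $(a,y)$ is exceptional for at most $CK^{k-1}\log K$ points $a$.

For $a\in Y$ let $y(a)$ maximize $\phi_{ab}$ on $Y$. Choose $a_1,\dots,a_{d+3}$ independently and uniformly in $Y$. If $C_1$ is large, then with positive probability no pair $(a_i,y(a_j))$ with $i\ne j$ is exceptional. Fix such a choice.

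All the functions $\phi_{ab}$ are in the span of $1,x_1,\dots,x_d,|x|^2$. Hence the non-negative matrix $\big(\phi_{a_ib}(y(a_j))\big)_{i,j\le d+3}$ is singular, and so it is not strictly diagonally dominant. This gives $i\ne j$ with $\phi_{a_ib}(y(a_i))\le(d+2)\phi_{a_ib}(y(a_j))$. The pair $(a_i,y(a_j))$ is good.
\end{proof}

\begin{Lemma}\label{many_pairs}
For each $b\in B$, either $|N(b)|\le CK\delta^{1-k}$, or there is $(n,\ell)$ such that at least $cK^{-2k-1}\ell^{k-1}|N(b)|^2$ pairs are $(n,\ell)$--good for $b$.
\end{Lemma}
\begin{proof}
Take an $n$--sheet in $N(b)$ with at least $c|N(b)|$ points and identify it with its projection, which lies in a unit cube of $\bbR^k$. For $0\le j\le J$ subdivide this cube into cubes of side $K^{-j}$, said to be of level $j$. A cube of level $J$ contains at most one point.

We perform a standard uniformization. For $j=J-1,\dots,0$ in turn, sort the occupied cubes of level $j$ by the dyadic range of their number of occupied children. Keep the range carrying most points, and delete children so that all remaining cubes have the same number $N_j$ of them. Each step loses a factor at most $C\log K$. We obtain a set $\Sigma$ with
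\[
|\Sigma|=N_0\cdots N_{J-1}\ge c(\log K)^{-J}|N(b)|\,.
\]
Let $N_*:=2^kC_1K^{k-1}\log K$. If $N_j\le N_*$ for all $j$, the first alternative holds.

Otherwise let $j$ be the first level with $N_j>N_*$, and put $\ell:=K^{-j}$. The number $H$ of occupied cubes of level $j$ satisfies $H\le C(\log K)^J\ell^{1-k}$. Each of their occupied children contains the same number $t\ge|\Sigma|/(HK^k)$ of points.

In an occupied cube of level $j$ select at least $2^{-k}N_j$ occupied children whose integer coordinates have the same parities. Choose a uniform point in each of them, independently. These points form an $(n,\ell)$--patch, which contains a good pair by Lemma~\ref{one_pair}. A given pair is chosen with probability at most $t^{-2}$, so the cube contains at least $t^2$ good pairs. In total there are at least $Ht^2\ge|\Sigma|^2/(HK^{2k})$ good pairs, which gives the second alternative.
\end{proof}

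\section{Common neighbors of a good pair: proof of Theorem~\ref{teo_geo}}\label{sec_common}

\begin{Proposition}\label{codegree}
Fix $a,y,n,\ell$, and let $\cS$ be the set of $b\in B$ for which $(a,y)$ is $(n,\ell)$--good. Then $|\cS|\le CK^6\delta^{-k}/\ell$.
\end{Proposition}

We assume $\cS\neq\emptyset$ and translate so that $a=0$. The centers then lie in $B_{2\eta}(e_d)$, and $B\subset B_{2\eta}(2e_d)$. We set $e:=y/|y|$ and
\[
\phi_w(x):=|x|^2-2w\cdot x\,,\qquad h(w):=\frac{\phi_w(y)}{|y|^2}=1-\frac{2w\cdot e}{|y|}\,,\qquad s(w):=\frac{w\cdot n}{w\cdot e_d}\,.
\]
Both $\phi_w(x)$ and $h(w)$ are affine in $w$. If $w\in V_a$, then $\phi_w\ge0$ on $A\cup B$. For $b\in\cS$ we write $w_b:=w_{ab}$, $s_b:=s(w_b)$ and $h_b:=h(w_b)>0$.

We first show that the centers $w_b$ cannot bend much unless $h$ is large.

\begin{Lemma}\label{rigid}
Let $b,b'\in\cS$, and let $w\in V_a\cap B_{2\eta}(e_d)$ satisfy $s(w)=s_b$. Then
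\begin{align}
|w_{b'}-w_b|&\le CK^2(h_b+|s_{b'}-s_b|)\,,\label{R1}\\
|w-w_b|&\le CK^2(h_b+h(w))\,.\label{R2}
\end{align}
\end{Lemma}
\begin{proof}
Take first any $w\in V_a\cap B_{2\eta}(e_d)$ and write $w=(1-t)w_b+v+\beta n$ with $v\perp n,e_d$. Then $1-t\in[1/2,2]$, $\beta=(w\cdot e_d)(s(w)-s_b)$ and
\begin{equation}\label{expand}
\phi_w(z)=(1-t)\phi_{ab}(z)+t|z|^2-2v\cdot z-2\beta\,n\cdot z\,.
\end{equation}
Let $Y$ be a patch showing that $(a,y)$ is good for $b$, and put $R:=|\pi_ny|/4\le1$. Apply (G1) to the ball with center $Rv/|v|$ (use any direction if $v=0$). We get $z\in Y\setminus\{0\}$ with
\[
2v\cdot z\ge\frac{|v|\,|\pi_nz|^2}R\ge\frac{2|v|\,|z|^2}{3R}\,.
\]
Since $|y|\le CK|z|$, (G2) gives $\phi_{ab}(z)\le CK^2h_b|z|^2$. Hence $\phi_w(z)\ge0$ implies that
\begin{equation}\label{vbound}
|v|\le\tfrac32R\,t'+CK|\beta|\,,\qquad\text{where } t':=t+CK^2h_b\,.
\end{equation}

If $w=w_{b'}$, then $|t|\le2\eta|w-w_b|$ by \eqref{flat}. On the other hand, \eqref{vbound} gives $|w-w_b|\le4|t|+CK^2(h_b+|\beta|)$. This proves \eqref{R1}.

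If $\beta=0$, then \eqref{vbound} shows that $t'\ge0$ and $2v\cdot y\le\frac34t'|y|^2$. Taking $z=y$ in \eqref{expand} we get $h(w)\ge t-\frac34t'=\frac14t'-CK^2h_b$. Therefore $t'$, $|t|$ and $|v|$ are all bounded by $CK^2(h_b+h(w))$, which proves \eqref{R2}.
\end{proof}

We use this rigidity to confine $\cS$ to a few slabs.

\begin{Lemma}\label{classes}
The set $\cS$ can be partitioned into at most $CK$ classes. Each class has a unit vector $\nu$ with $|\nu\cdot e_d|\le\eta$ for which one of the following holds:
\begin{itemize}
\item[(a)] $|\nu\cdot b|\le CK^2\delta$ for all $b$ in the class;
\item[(b)] there are $\sigma\in[\delta,1]$ and $o\in\cS$ such that $|\nu\cdot e|\le C\sigma$ and, for all $b$ in the class,
\[
|\nu\cdot b|\le CK^2\sigma\,,\qquad h_o\le Ch_b\,,\qquad\sigma|s_b-s_o|\le h_b\,.
\]
\end{itemize}
\end{Lemma}
\begin{proof}
For each slope $\kappa\in\{\pm\delta,\pm2\delta,\pm4\delta,\dots,\pm1\}$ let $b(\kappa)$ minimize $h_b-\kappa s_b$ on $\cS$. Then $s_{b(\kappa)}$ is weakly increasing in $\kappa$.

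Suppose that $s_b$ equals some $s_{b(\kappa)}$, or lies outside $[s_{b(-1)},s_{b(1)}]$. Then $h_b\ge h_o+|s_b-s_o|$, where $o=b(\kappa)$ in the first case and $o=b(\pm1)$ in the second. Grouping these points by $o$, we get classes of type (b) with $\sigma=1$ and $\nu=e_1$.

Every other $b$ satisfies $s_-<s_b<s_+$, where the signs refer to $b(\kappa_-)$ and $b(\kappa_+)$ for two consecutive slopes $\kappa_-<\kappa_+$. Put
\[
g:=s_+-s_-\,,\qquad g_b:=\min\{s_b-s_-,\,s_+-s_b\}\,.
\]
Let $\bar w=\lambda_-w_-+\lambda_+w_+\in V_a$ be the convex combination with $s(\bar w)=s_b$. By the definition of $s$, $\lambda_\pm$ is within a factor $2$ of $|s_b-s_\mp|/g$. By minimality,
\begin{equation}\label{minimal}
0<h_-\le h_b-\kappa_-(s_b-s_-)\,,\qquad0<h_+\le h_b+\kappa_+(s_+-s_b)\,.
\end{equation}
Hence $h(\bar w)\le h_b+4g_b\max|\kappa_\pm|$. If the two slopes have the same sign, \eqref{minimal} gives $g_b\max|\kappa_\pm|\le2h_b$. Otherwise $\max|\kappa_\pm|=\delta$. In both cases
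\begin{equation}\label{hbar}
\lambda_-h_-+\lambda_+h_+=h(\bar w)\le C(h_b+\delta g_b)\,.
\end{equation}
Since $\phi_{w_b}(b)=0$, \eqref{R2} now yields
\begin{equation}\label{phibar}
\lambda_-\phi_{w_-}(b)+\lambda_+\phi_{w_+}(b)=2(w_b-\bar w)\cdot b\le CK^2(h_b+\delta g_b)\,.
\end{equation}

Let $\nu$ be the direction of $w_+-w_-$, so that $|\nu\cdot e_d|\le\eta$ by \eqref{flat}. We have $\phi_{w_-}(x)-\phi_{w_+}(x)=2(w_+-w_-)\cdot x$, $|w_+-w_-|\ge cg$ and $\lambda_\pm\ge g_b/(2g)$. All terms on the left of \eqref{hbar} and \eqref{phibar} are non-negative. Taking $x=y$ and $x=b$, we deduce that
\[
|\nu\cdot e|\le C(h_b/g_b+\delta)\,,\qquad|\nu\cdot b|\le CK^2(h_b/g_b+\delta)\,.
\]
For given $\kappa_\pm$, the points with $h_b/g_b<\delta$ thus form a class of type (a).

For the other points, let $\sigma$ be the largest power of $2$ not exceeding $\min\{1,h_b/g_b\}$, and choose $o\in\{b(\kappa_-),b(\kappa_+)\}$ with $|s_b-s_o|=g_b$. The weight of $o$ in \eqref{hbar} is at least $1/4$, so $h_o\le Ch_b$. Grouping by $\kappa_\pm$, $\sigma$ and $o$ we get classes of type (b); the bounds involving $\nu$ are trivial when $\sigma=1$. The total number of classes is at most $C\log^2(1/\delta)\le CK$.
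\end{proof}

\begin{proof}[Proof of Proposition~\ref{codegree}]
By \eqref{flat} there is a unit vector $f\perp e$ with $|f-e_d|\le C\eta$. The points $X(b):=b/(f\cdot b)$, $b\in B$, lie in a bounded part of the $(k+1)$--dimensional hyperplane $\Pi:=\{x:f\cdot x=1\}$. Again by \eqref{flat},
\begin{equation}\label{proj}
|X(b)-X(b')|\ge\frac{|b-b'|}3\,,\qquad\Big|\frac1{f\cdot b}-\frac1{f\cdot b'}\Big|\le C\eta|X(b)-X(b')|\,.
\end{equation}
For $\nu$ as in Lemma~\ref{classes} we have $|\nu\cdot f|\le1/2$. Hence the slab $\{x\in\Pi:|x|\le C,\ |\nu\cdot x|\le t\}$ has $(k+1)$--dimensional volume at most $Ct$. It follows that a class of type (a) has at most $CK^2\delta^{-k}$ points.

Consider a class of type (b). Put $w_*:=w_o+h_oy/2$, so that $h(w_*)=0$. For $b$ in the class let
\[
v_b:=w_b-w_*\,,\qquad v_b':=w_{yb}-w_*\,.
\]
By \eqref{R1} we have $|v_b|\le CK^2h_b/\sigma$, while $v_b\cdot e=-|y|h_b/2$. Moreover $h(w_{yb})<0$, because $w_{yb}$ is strictly closer to $y$ than to $a$. Thus
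\begin{equation}\label{signs}
v_b\cdot e\le-\theta|v_b|<0<v_b'\cdot e\,,\qquad\text{where }\theta:=c|y|\sigma K^{-2}\le\sigma\,.
\end{equation}
Let $\omega_b$ be the normalized projection of $v_b'$ onto $f^\perp$; note that $\omega_b\cdot e>0$. After splitting the class into $C$ parts, we may assume that $\omega_b\cdot\omega\ge1/2$ for a fixed unit vector $\omega\in f^\perp$. Set $u:=e+\theta\omega/2$.

We claim that no two points $b,b'$ of the class satisfy
\begin{equation}\label{cone}
X(b)-X(b')=t(u+z)\qquad\text{with } t\ne0\,,\ z\in f^\perp\,,\ |z|\le\theta/8\,.
\end{equation}
Let $W(x):=\phi_{w_*}(x)/(f\cdot x)$. As \eqref{cone} is symmetric in $b,b'$, we may suppose that $W(b)\ge W(b')$. The two functions
\[
\phi_{ab}(x)=\phi_{w_*}(x)-2v_b\cdot x\,,\qquad\phi_{yb}(x)=\phi_{w_*}(x)-2v_b'\cdot(x-y)
\]
vanish at $b$ and are non-negative at $b'$. Dividing them by $f\cdot x$ and subtracting the two values, we obtain
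\[
v_b\cdot\big(X(b)-X(b')\big)\ge0\,,\qquad v_b'\cdot\Big(X(b)-X(b')-\frac y{f\cdot b}+\frac y{f\cdot b'}\Big)\ge0\,.
\]
Assume \eqref{cone}. By \eqref{signs} we have $v_b\cdot(u+z)<0$, so the first inequality forces $t<0$. By \eqref{proj}, the second one reads $t\,\omega_b\cdot(u+z+\beta e)\ge0$ for some $|\beta|\le1$. Since
\[
\omega_b\cdot(u+z+\beta e)\ge(1+\beta)\,\omega_b\cdot e+\theta/4-\theta/8>0\,,
\]
it forces $t>0$. This contradiction proves the claim.

Now attach to each $b$ the tube
\[
T_b:=\{X(b)+tu+z\,:\,|t|\le1\,,\ z\in f^\perp\,,\ |z|\le\delta\}\subset\Pi\,,
\]
whose volume is at least $c\delta^k$. Since $|\nu\cdot u|\le C\sigma$ and $\delta\le\sigma$, all the tubes lie in a slab of volume $CK^2\sigma$. If $T_{b'}$ meets $T_b$, then $X(b)-X(b')=tu+z$ with $|z|\le2\delta$, and the claim gives $|t|\le16\delta/\theta$. By \eqref{proj}, for a given $b$ there are at most $C/\theta$ such points $b'$. Comparing volumes, the class has at most
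\[
CK^2\sigma\delta^{-k}/\theta\le CK^4\delta^{-k}/|y|\le CK^5\delta^{-k}/\ell
\]
points. We conclude by summing over the classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo_geo}]
It remains to prove \eqref{goal}. The points $b$ in the first alternative of Lemma~\ref{many_pairs} contribute at most $CK\delta^{1-k}|A||B|\le CK\delta^{-2k}|A|$.

Fix $(n,\ell)$. We claim that at most $C|A|(\ell/\delta)^k$ pairs are $(n,\ell)$--good for some $b$. Indeed, name the two points $a,y$ so that $r_y\ge r_a$. Then $r_a\ge r_b>0$, and $w_{yb}$ is within $r_b+r_a\le2r_a$ of any fixed center at $a$. By Lemma~\ref{sheets}, given $a$, the point $y$ lies in a union of $C$ sheets. Since $\delta\le|y-a|\le C\ell$, the claim follows.

By Proposition~\ref{codegree}, the sum over the points $b$ in the second alternative with this $(n,\ell)$ satisfies
\[
cK^{-2k-1}\ell^{k-1}\sum_b|N(b)|^2\le C|A|(\ell/\delta)^k\cdot K^6\delta^{-k}/\ell\,.
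\]
The powers of $\ell$ cancel, and there are at most $C$ choices of $(n,\ell)$. Hence $\sum_{b\in B}|N(b)|^2\le CK^{2k+7}\delta^{-2k}|A|$. As $K\le C\delta^{-1/J}$, \eqref{goal} follows by taking $J$ large.
\end{proof}

\section{Finiteness of the expectation $\bbE_0[S_\zeta^p]$}\label{sec_finite}

For $L\in\{1,2,4,\dots\}$ and $x\in\xi$ we set
\[
D_L(x):=|\{y\sim x\,:\,L\le|y-x|<2L\}|\,,\qquad Z_L:=\sum_{x\in\xi\cap\Lambda_L}D_L(x)^p\,.
\]
Let $\cQ_L$ be the family of the cubes $z+[0,1)^d$, $z\in\bbZ^d$, which meet $\Lambda_{3L}$.

\begin{Proposition}\label{determ}
Let $\max\{q,1\}\le\gamma<\infty$ and $\eps>0$. For every locally finite $\xi$,
\[
Z_L\le CL^{d-1+\chi_\gamma+\eps}M^q\,,\qquad\text{where } M^\gamma:=L^{1-d}\sum_{Q\in\cQ_L}\xi(Q)^\gamma\,.
\]
\end{Proposition}
\begin{proof}
If $d=1$, at most $C$ gaps of length at least $L$ meet $\Lambda_L$, so $Z_L\le C$. Let $d\ge2$ and $N:=L^{d-1}$. Call $Q\in\cQ_L$ \emph{active} if it contains an endpoint of an edge of length at least $L$. Pick one such endpoint in each active cube and split the cubes according to the parities of their coordinates. Lemma~\ref{cheese} then shows that there are at most $CN$ active cubes.

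If $d=2$, by H\"older's inequality the active cubes contain at most $CLM$ points. By planarity, $Z_L\le\big(\sum_{x\in\xi\cap\Lambda_L}D_L(x)\big)^p\le C(LM)^p$, as required.

Let $d\ge3$, so that $\gamma\ge2$. Group the active cubes by parity and according to whether $\xi(Q)\le M$ or $2^{i-1}M<\xi(Q)\le2^iM$, $i\ge1$. Since $\xi(Q)\le N^{1/\gamma}M$, we get at most $C\log(2L)$ families. For each family $\cF$, the number $M_\cF:=\max_{Q\in\cF}\xi(Q)$ satisfies
\begin{equation}\label{mult}
M_\cF\le CM(N/|\cF|)^{1/\gamma}\,.
\end{equation}

Fix two families $\cF,\cF'$, possibly equal. For $x\in\xi$ let $D'(x)$ count the neighbors in $D_L(x)$ which lie in the cubes of $\cF'$. Form $A$ by choosing a uniform point of $\xi$ in each cube of $\cF$, and form $B$ in the same way from $\cF'$, all choices being independent. Both sets are $1$--separated. Let $D^B(x)$ count the neighbors in $D'(x)$ which belong to $B$, and let $\mathbf E$ be the average over the choices. Then $D'(x)\le M_{\cF'}\mathbf E[D^B(x)]$, so by Jensen's inequality
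\begin{equation}\label{sample}
\sum_{Q\in\cF}\sum_{x\in\xi\cap Q}D'(x)^p\le M_\cF M_{\cF'}^p\,\mathbf E\Big[\sum_{x\in A}D^B(x)^p\Big]\,.
\end{equation}

Apply \eqref{geo2} to $B$ and to the $i$ points of $A$ with the largest values of $D^B$. The $i$--th largest value is then at most $\min\{|B|,\,CL^{d-2+\eps}\sqrt{|B|/i}\}$. By \eqref{mult}, $M_\cF\le CM(N/i)^{1/\gamma}$ for $i\le|A|$. Since $\gamma\ge2$ and $|B|\le CN$, we also have $M_{\cF'}\sqrt{|B|}\le CM\sqrt N$. Therefore \eqref{sample} is bounded by
\[
CL^{p\eps}M^{p+1}\sum_{1\le i\le CN}\frac{\psi(i)}i\,,\qquad\psi(i):=i\Big(\frac Ni\Big)^{1/\gamma}\min\Big\{N,\,L^{d-2}\sqrt{N/i}\Big\}^p\,.
\]
The function $\psi$ increases on $[1,L^{d-3}]$ and is a power function afterwards. Moreover
\[
\psi(L^{d-3})=L^{d-3+2/\gamma+p(d-1)}\,,\qquad\psi(N)=L^{d-1+p(d-2)}\,,
\]
and the larger of these two values is $L^{d-1+\chi_\gamma}$. The sum over $i$ is thus at most $CL^{d-1+\chi_\gamma}\log(2L)$. Summing over $\cF,\cF'$ costs a further power of $\log(2L)$. As $\eps$ is arbitrary, the proof is complete.
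\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo1}--(i) and Theorem~\ref{teo2}--(i)]
Inequality \eqref{sharp} implies $\gamma>q$. Being strict, it also allows us to replace $\gamma=\infty$ by a large finite value.

Let $D_<(x)$ be the number of neighbors of $x$ at distance less than $1$. If $d=1$, then $D_<\le2$. Otherwise $\sum_{x\in\xi\cap\Lambda_1}D_<(x)^p\le C\xi(\Lambda_2)^q$, where for $d=2$ we use planarity. Hence $\bbE_0[D_<(0)^p]<\infty$. Since $S_\zeta\le D_<(0)+\sum_L(2L)^\zeta D_L(0)$, by Minkowski's inequality and \eqref{campbell} it suffices to show that, for large $L$,
\begin{equation}\label{decay}
L^{p\zeta-d}\,\bbE[Z_L]\le CL^{-c}\,.
\end{equation}
If $Z_L>0$, then $\Lambda_{2L}$ contains an empty open ball of radius $L/2$. Thus there is a deterministic family $\cU_L$ of at most $C$ cubes of side $cL$ such that $Z_L>0$ implies $\xi(U)=0$ for some $U\in\cU_L$.

In the setting of Theorem~\ref{teo1} we have $\bbE[M^\gamma]\le CL$ and $\bbP(Z_L>0)\le CL^{-\alpha}$. Proposition~\ref{determ} and H\"older's inequality give
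\[
L^{-d}\,\bbE[Z_L]\le CL^{-1+\chi_\gamma+\eps}L^{q/\gamma}L^{-\alpha(1-q/\gamma)}=CL^{\chi_\gamma+\eps-(\alpha+1)(1-q/\gamma)}\,.
\]
By \eqref{sharp}, this proves \eqref{decay} for $\eps$ small.

In the setting of Theorem~\ref{teo2} we use Proposition~\ref{determ} with $\gamma=q$:
\[
\bbE[Z_L]\le CL^{\chi_q+\eps}\sum_{U\in\cU_L}\sum_{Q\in\cQ_L}\bbE\big[\xi(Q\setminus U)^q\,\mathbf 1(\xi(U)=0)\big]\,.
\]
Under positive association, by truncation and monotone convergence, each expectation is at most $\rho_q\bbP(\xi(U)=0)\le CL^{-\alpha}$. Under finite range of dependence, Condition $C(\alpha)$ holds for every $\alpha$ by \cite[Proposition~4.6]{FT}. For large $L$ we then get the same bound by independence, after replacing $U$ in the indicator by the concentric cube with half its side. In both cases $L^{-d}\bbE[Z_L]\le CL^{\chi_q+\eps-\alpha}$, which proves \eqref{decay}.
\end{proof}

\section{Some examples: optimality of the exponents}\label{sec_ex}

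\subsection{Finite configurations}\label{sec_blocks}

\begin{Lemma}\label{clique}
Let $d\ge3$ and let $\omega_1,\dots,\omega_N$ be distinct unit vectors in $e_d^\perp$. There are points $x_1,\dots,x_N$, arbitrarily close to them, whose Delaunay graph is complete, with all witnesses arbitrarily close to $B_1(0)$.
\end{Lemma}
\begin{proof}
Fix $G>40N/\min_{i\ne j}|\omega_i-\omega_j|^2$, so that $G>10N$. For $\eps$ small define $x_l:=t_l\omega_l+\eps G^le_d$, where $t_l>0$ is determined by $|x_l|^2=1+\eps^2G^l(l-\frac12)$. The function $f_j(x):=|x|^2-1-\eps j\,x\cdot e_d$ satisfies $f_j(x_l)=\eps^2G^l(l-j-\frac12)$. Given $i<j$, put
\[
\phi(x):=f_j(x)-f_j(x_i)+\tau|x-x_i|^2\,,\qquad\tau:=\frac{f_j(x_i)-f_j(x_j)}{|x_j-x_i|^2}\ge\frac{\eps^2G^j}{20}\,.
\]
Then $\phi(x_i)=\phi(x_j)=0$. For $l>j$ all three terms of $\phi(x_l)$ are positive. For $l<j$ with $l\ne i$ we have $\phi(x_l)\ge-\eps^2NG^{j-1}+\tau|x_l-x_i|^2>0$. Hence $\{\phi\le0\}$ is a witness for $\{x_i,x_j\}$. As $\eps\to0$ it converges to $B_1(0)$, and $x_l\to\omega_l$.
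\end{proof}

\begin{Lemma}\label{blocks}
Let $\gamma\in[1,\infty]$. For all integers $L\ge1$ and reals $M\ge1$ there is a finite set $P\subset B_{3L}(0)$ such that
\begin{itemize}
\item[(B1)] the function $x\mapsto|P\cap(x+[0,1]^d)|$ has norm at most $CML^{(d-1)/\gamma}$ in $L^\gamma(\bbR^d)$;
\item[(B2)] $\sum_{x\in P}D^*(x)^p\ge cL^{d-1+\chi_\gamma}M^q$, where $D^*(x)$ counts the edges of $\DT(P)$ at $x$ which have length at least $L/2$ and a witness contained in $B_{3L}(0)$.
\end{itemize}
\end{Lemma}
\begin{proof}
We describe $P/L$. By an \emph{$M$--sample} of a $j$--dimensional sphere or hemisphere, $j\ge1$, we mean a subset with at least $cML^j$ points and with at most $CM$ points in each ball of radius $1/L$. In all the cases below, (B1) follows directly from this definition.

For $d=1$ take $\{0,1\}$. For $d=2$ take the origin together with an $M$--sample of the unit circle. The origin is adjacent to every other point $x$, with witness the disk of diameter $[0,x]$. For $d\ge3$ we give one construction for each of the two possible values of $\chi_\gamma$.

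\smallskip\noindent
{\bf Case $p\le2-2/\gamma$}. Take an $M$--sample of the unit sphere of $e_d^\perp$ which is symmetric under $x\mapsto-x$, and perturb it by Lemma~\ref{clique}. Then take the union of its translates by $ie_d/L$, $0\le i<L$. (The copies play the role of the turns of the helix in \cite{E1}.) Before the perturbation, the closed unit ball of each copy contains no point of the other copies. So, for a small perturbation, each copy is still a complete graph. By symmetry, each point is at distance at least $1$ from at least half of its copy. Hence
\[
\sum_xD^*(x)^p\ge cL(ML^{d-2})^{p+1}=cL^{d-1+p(d-2)}M^{p+1}\,.
\]

\smallskip\noindent
{\bf Case $p>2-2/\gamma$}. Here subscripts denote coordinates. Put $r:=1$ if $d\ge4$ and $r:=0$ if $d=3$. Let $g(x):=|x|^2-r^2-2x_d$ and $t(x):=x_{d-1}/x_d$. Take an $M$--sample of the hemisphere $\{g=0,\ x_d\ge1\}$ on which $t$ is injective. Rays from the origin cross this hemisphere transversally, and $t$ is constant along them. So, for small $\eps>0$, we can move each point slightly along its ray to obtain a set $B$ on which $g(x)=\eps x_dt(x)^2$. For $b\in B$ define
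\[
g^b(x):=g(x)-\eps\big(2t(b)x_{d-1}-t(b)^2x_d\big)\,.
\]
On $B$ we have $g^b(x)=\eps x_d(t(x)-t(b))^2$, which is positive except at $b$. On $\bbR^{d-2}\times\{0\}^2$ we have $g^b(x)=|x|^2-r^2$.

Let $M':=\lceil ML^{2/\gamma}\rceil$ and let $\tau>0$ be small. If $d\ge4$, let $A$ be an $M'$--sample of the unit sphere of $\bbR^{d-2}\times\{0\}^2$, and put $u^a(x):=\tau|x-a|^2$. If $d=3$, let $A$ consist of $M'$ points of the segment $[0,\tau e_1]$, and put $u^a(x):=|x-a|^2-|x|^2$. In both cases, for $a\in A$ and $b\in B$, the function
\[
g^b(x)+u^a(x)-u^a(b)\,x_d/b_d
\]
vanishes at $a,b$ and is positive on the rest of $A\cup B$, provided that $\tau$ is small enough. The set where it is non-positive is a ball close to $\{g\le0\}$, hence contained in $B_3(0)$. Thus, in $A\cup B$, every point of $A$ is adjacent to every point of $B$, and
\[
\sum_xD^*(x)^p\ge cM'L^{d-3}(ML^{d-1})^p\ge cL^{d-3+2/\gamma+p(d-1)}M^{p+1}\,.\qedhere
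\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_spread}]
Normalize the minimal distance to $1$. For dyadic $L\le\Delta$, let $P_L$ be the set of endpoints of the edges with length in $[L,2L)$. By Lemma~\ref{cheese}, applied in boxes of side $L$, we have $|P_L|\le\min\{N,C\Delta^d/L\}$. By \eqref{geo1} there are at most $CL^{d-2}|P_L|$ such edges. Summing over $L$ gives both upper bounds.

For the lower bound, use the stack of $L$ complete graphs from the proof of Lemma~\ref{blocks}, with $M=1$ and a $c/L$--separated sample. It has spread of order $L$, order $L^{d-1}$ points and at least $cL^{2d-3}$ edges.
\end{proof}

\subsection{Proof of Theorem~\ref{teo1}--(ii)}
For $n\ge2$ set
\[
L_n:=2^n\,,\qquad\eps_n:=\frac1{n\log^2n}\,,\qquad M_n:=\max\big\{1,(\eps_nL_n^{\alpha+1})^{1/\gamma}\big\}\,.
\]
Let $P_n$ be given by Lemma~\ref{blocks} with parameters $L_n,M_n$. Let $\Phi_n$ be independent Poisson point processes with intensities $L_n^{-d-\alpha}$. To each $z\in\Phi_n$ attach the ball $B_{3L_n}(z)$, said to be of level $n$, and \emph{retain} it if it meets no other ball of level at least $n$. Retained balls are pairwise disjoint. By the Mecke formula, each ball is retained with probability at least $\exp(-C\sum_jL_j^{-\alpha})>0$.

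Let $\xi$ consist of the sets $z+P_n$ associated with the retained balls, and of the points of $\bbZ^d+U$ lying outside all retained balls. Here $U$ is uniform on $[0,1)^d$ and independent of the rest. The process $\xi$ is stationary. It is ergodic, being a factor of the product of a mixing system and an ergodic one.

A unit cube meets at most $C$ retained balls. If $\gamma=\infty$, (B1) then gives $\rho_\infty<\infty$. If $\gamma<\infty$, it gives
\[
\rho_\gamma\le C+C\sum_nL_n^{-d-\alpha}L_n^{d-1}M_n^\gamma\le C+C\sum_n\eps_n<\infty\,.
\]
Suppose that $\ell\ge2$ and $\xi(\Lambda_\ell)=0$. Then $U$ lies in a retained ball which is not contained in $\Lambda_\ell$, so its level satisfies $6L_n\ge\ell-1$. This event has probability at most $C\ell^{-\alpha}$, hence Condition $C(\alpha)$ holds.

Finally, the edges counted in (B2) are edges of $\DT(\xi)$, because their witnesses stay inside the retained ball. By \eqref{campbell},
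\[
\bbE_0[S_\zeta^p]\ge c\sum_nL_n^{-d-\alpha}L_n^{p\zeta}L_n^{d-1+\chi_\gamma}M_n^q\ge c\sum_n\eps_n^{q/\gamma}L_n^{\chi_\gamma+p\zeta-(\alpha+1)(1-q/\gamma)}\,.
\]
As \eqref{sharp} fails, the last exponent is non-negative. If it is positive, the series diverges. If it is zero, then $q<\gamma$: this is clear when $\chi_\gamma+p\zeta>0$, and otherwise $q\le1<\gamma$. So $\sum_n\eps_n^{q/\gamma}=\infty$ and the series diverges again. \qed

\subsection{Proof of Theorem~\ref{teo2}--(ii)}
Fix $\alpha'\in(\alpha,\chi_q+p\zeta)$ and keep $L_n,\eps_n$ as above. Let $P_n$ be given by Lemma~\ref{blocks} with $\gamma=q$, $L=L_n$ and $M=L_n^{1/q}$. Let $\Phi_n$ be independent Poisson point processes with intensities $\eps_nL_n^{-d}$. Let $T\ge2$ be an independent integer with $\bbP(T=n)$ proportional to $L_n^{-\alpha'}$. We set
\[
\xi:=\bigcup_{n\ge T}(\Phi_n+P_n)\,.
\]
The number of points in a unit cube is dominated by a compound Poisson variable with integer jumps. By (B1), its jump measure has $q$--th moment at most $C\sum_n\eps_n<\infty$. Hence $\rho_q<\infty$.

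The process $\xi$ is increasing in $(\Phi_n)_n$ and in $-T$. Increasing functionals of a Poisson process are positively correlated (the Harris--FKG inequality, see \cite[Chapter~20]{LP}), and so are increasing functions of a single real variable. Conditioning on $T$, we conclude that $\xi$ has positive association.

For large $\ell$, choose $n$ with $L_n$ of order $\ell^{\alpha/\alpha'}$. Then
\[
\bbP(\xi(\Lambda_\ell)=0)\le\bbP(T>n)+\exp\big(-c\eps_n(\ell/L_n)^d\big)\le C\ell^{-\alpha}\,.
\]
Given $T=n$, the ball $B_{3L_n}(z)$ around a point $z\in\Phi_n$ contains no point of the other blocks with probability at least $\exp(-C\sum_j\eps_j)>0$. By (B2) and \eqref{campbell},
\[
\bbE_0[S_\zeta^p]\ge c\sum_nL_n^{-\alpha'}\,\eps_nL_n^{-d}\,L_n^{p\zeta}L_n^{d+\chi_q}=\infty\,.
\]
This completes the proof. \qed

\end{document}
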